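\documentclass[3p,times,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{cleveref}

\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\dloc}{\delta_{\rm loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Neighborhood Complexity and CZ-Distance on Vertex-Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a graph with a forbidden vertex-minor, the vertices of a stable set have only linearly many distinct traces on any set of vertices.

It follows that graphs with a forbidden vertex-minor and bounded clique number have linear neighborhood complexity, and that their graph states can be prepared with $O(n)$ CZ gates and no ancilla. This proves a conjecture of Davies and Jena.

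With no assumption on cliques, we obtain a stabilizer of weight $O(\sqrt n)$ and a preparation with $O(n^{3/2})$ CZ gates. None of these results uses Geelen's structure conjecture.

We also disprove another conjecture of Davies and Jena, by showing that $O(n\log n/\log\log n)$ CZ gates suffice for every circle graph.
\end{abstract}

\begin{keyword}
vertex-minor \sep local complementation \sep graph state \sep neighborhood complexity \sep binary matroid \sep circle graph

\MSC[2020] 05C83, 05B35, 81P68
\end{keyword}

\end{frontmatter}

\section{Introduction}

\emph{Graph states} are the quantum states obtained by placing a qubit in the state $|+\rangle$ at each vertex of a graph and applying a CZ gate along each edge. Single-qubit Clifford gates act on them by local complementations~\cite{VDM}. Since two-qubit gates are the expensive ones, the cost of preparing the state of a graph $G$ has a purely combinatorial measure. The \emph{CZ-distance} $\CZ(G)$, introduced by Davies and Jena~\cite{DJ}, is the least number of edge additions and deletions needed to build $G$ from the edgeless graph when local complementations are free.

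The maximum CZ-distance of a graph with $n$ vertices is $\Theta(n^2/\log n)$~\cite{PMH,DJ}, but structured graphs are much cheaper. Davies and Jena proved a linear bound for graphs of bounded twin-width, hence for graphs of bounded rank-width, and the bound $4n\log\omega+7n$ for circle graphs with clique number $\omega$. In a model that allows ancillas and measurements, Kumabe, Mori, and Yoshimura~\cite{KMY} independently obtained $O(n)$ for bounded rank-width and $O(n\log n)$ for circle graphs.

The natural classes to consider here are those that exclude a \emph{vertex-minor}. Geelen conjectured that their highly connected members are low-rank perturbations of circle graphs (see~\cite{McCarty}), and a structure theorem of this kind is announced as upcoming work in~\cite{BGMMW}. Assuming the conjecture, Davies and Jena proved that every such class has CZ-distance $O(n\log n)$. Under the same assumption, Goodenough and Sales~\cite{GS} showed that the states of its highly connected members have a stabilizer of weight $O(\log n)$. Without it, the best general bound on the number of gates that we know of is $O(n^{2-1/d}\log n)$ for graphs of VC-dimension $d$~\cite{CMY}, where $d$ depends on the excluded vertex-minor.

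Davies and Jena~\cite[Section~7]{DJ} made two conjectures about the logarithmic factor. One states that it disappears when cliques are bounded: graphs with a forbidden vertex-minor and clique number at most $\omega$ should have CZ-distance $O_\omega(n)$. The other states that it is needed in general: some circle graphs should have CZ-distance $\Omega(n\log n)$. In this paper, we prove the former (\Cref{cor:DJ}) and disprove the latter (\Cref{thm:circle}).

The linear bound comes from a structural fact. The \emph{trace} of a vertex on a set $Y$ is the set of its neighbors in $Y$. We show that, when a vertex-minor is excluded, the vertices of a stable set have $O(|Y|)$ distinct traces on every set $Y$, whatever the edges inside $Y$ may be (\Cref{thm:main}). With the $\chi$-boundedness theorem of Davies~\cite{Davies}, this gives linear neighborhood complexity as soon as the clique number is bounded.

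We then drop the assumption on cliques. Using matroid duality, we show that every graph with a forbidden vertex-minor is locally equivalent to a graph with a stable set of size $\Omega(\sqrt n)$, and to a graph with a vertex of degree $O(\sqrt n)$, and that its CZ-distance is $O(n^{3/2})$ (\Cref{thm:general}). These bounds are weaker than the conditional ones of~\cite{DJ,GS}. However, they need neither a structure theorem nor a connectivity hypothesis, and their exponents do not depend on the class.

\section{Preliminaries}

\subsection{Graph Theory}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and logarithms are in base $2$. We write $N(v)$ for the neighborhood of $v$, and $A$ for the adjacency matrix over $\F$. To \emph{toggle} a pair of vertices is to change its adjacency.

The \emph{local complementation} $G*v$ is obtained by toggling all pairs of neighbors of $v$. Two graphs are \emph{locally equivalent} if they are related by a sequence of local complementations. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. We call $G$ \emph{$H$-free} if it has no vertex-minor isomorphic to $H$. Every vertex-minor of an $H$-free graph is $H$-free. Adding an isolated vertex to $H$ if necessary, we always assume $|H|\geq2$.

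For an edge $uv$, the \emph{pivot} $G\wedge uv$ is the graph $G*u*v*u$. In its adjacency matrix $A'$, the vertices $u$ and $v$ are still adjacent, and for distinct $a,b\notin\{u,v\}$ we have (see~\cite{Oum})
\begin{equation}\label{eq:pivot}
A'(a,b)=A(a,b)+A(a,u)A(b,v)+A(a,v)A(b,u),\qquad A'(a,u)=A(a,v),\qquad A'(a,v)=A(a,u).
\end{equation}

We denote by $\nu(G)$ the largest size of a stable set, and by $\dloc(G)$ the least degree of a vertex, over all graphs locally equivalent to $G$. The state of $G$ has a stabilizer of weight $\dloc(G)+1$.

The \emph{trace} of a set $S$ on a set $Y$ is $S\cap Y$, and the trace of a vertex is that of its neighborhood. A class has \emph{linear neighborhood complexity} if, in each of its graphs, the vertices have $O(|Y|)$ distinct traces on every nonempty set $Y$ of vertices. We shall use the following two results.

\begin{theorem}[Davies~\cite{Davies}]\label{thm:davies}
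For every graph $H$ and every integer $\omega$, the $H$-free graphs with clique number at most $\omega$ have bounded chromatic number.
\end{theorem}

\begin{theorem}[Haussler~\cite{Haussler}; see {\cite[Lemma~3]{DHKMU}}]\label{thm:haussler}
For every $\ell\geq1$ there is a number $h(\ell)\geq1$ with the following property. Let $\mathcal F$ be a family of at least two subsets of a finite set $V$, having at most $\ell|Y|$ distinct traces on every nonempty $Y\subseteq V$. Then two distinct members of $\mathcal F$ have a symmetric difference of size at most $h(\ell)|V|/|\mathcal F|$.
\end{theorem}

\subsection{The CZ-Distance}

\begin{definition}[\cite{DJ}]
For graphs $G,G'$ on the same vertex set, $\CZ(G,G')$ is the least number of toggles in a sequence of local complementations and toggles of single pairs that turns $G$ into $G'$. We write $\CZ(G)$ when $G'$ is edgeless.
\end{definition}

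This distance is symmetric and satisfies the triangle inequality. Such a sequence gives a Clifford circuit on $|G|$ qubits that prepares the state of $G$ with one CZ gate per toggle. Deleting the edges at a vertex $u$ one by one shows that
\begin{equation}\label{eq:delete}
\CZ(G)\leq\CZ(G-u)+\deg(u).
\end{equation}

\begin{lemma}[\cite{DJ}]\label{lem:add}
Let $u\neq v$, and let $G'$ be obtained from $G$ by toggling the pairs $uw$ for all $w\in N(v)\setminus\{u\}$. Then $\CZ(G,G')\leq2$.
\end{lemma}

\begin{proof}
Locally complement at $v$, toggle $uv$, locally complement at $v$, and toggle $uv$. The two complementations act on $N(v)$ and on $N(v)\mathbin\triangle\{u\}$, so they cancel except on the stated pairs.
\qed
\end{proof}

\subsection{Binary Matroids}

We refer to~\cite{Oxley} for matroid terminology. A \emph{point set} $P$ is a set of nonzero vectors in a finite vector space over $\F$, and its \emph{rank} is the dimension of its span. A \emph{contraction} of $P$ is the set of nonzero images of its points in the quotient by a subspace spanned by a subset of $P$. A contraction of a contraction of $P$ is again a contraction of $P$. For $e\in P$, we denote by $\pi_e$ the quotient map with kernel $\{0,e\}$, and by $P/e$ the corresponding contraction.

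In \Cref{sec:general} only, we need the binary case of the Growth Rate Theorem.

\begin{theorem}[Geelen, Kung, and Whittle~\cite{GKW}]\label{thm:growth}
For every binary matroid $N$ there is a number $g\geq1$ such that every simple binary matroid of rank $r$ with no minor isomorphic to $N$ has at most $gr^2$ elements.
\end{theorem}

\section{Traces of stable sets}

We put $c_k=2^{k^2+3k}$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k\geq2$ there is a number $h_k$ such that, for every graph $H$ with $k$ vertices, every $H$-free graph $G$ has the following properties:
\begin{enumerate}
\item[(i)] for every stable set $X$ and every $Y\subseteq V(G)$, the vertices of $X$ have at most $c_k|Y|$ distinct nonempty traces on $Y$;
\item[(ii)] $\CZ(G)\leq(h_k\,\chi(G)+2)\,|G|$.
\end{enumerate}
\end{theorem}

Applying (i) to each class of a proper coloring gives at most $c_k\chi(G)|Y|+1$ traces on $Y$ in total. Thus \Cref{thm:main,thm:davies} yield the conjecture of Davies and Jena.

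\begin{corollary}\label{cor:DJ}
For every graph $H$ and every integer $\omega$, the class of $H$-free graphs with clique number at most $\omega$ has linear neighborhood complexity, and its graphs with $n$ vertices have CZ-distance $O(n)$.
\end{corollary}

In particular, the algorithms of~\cite{CMY,BDPST} for shortest paths and matrix multiplication on classes of linear neighborhood complexity apply to these classes.

\subsection{Overview of the proof}

Locally complementing at all vertices of a stable set toggles exactly those pairs that have an odd number of common neighbors in the set. (This is the basic step of the shallow vertex minors of~\cite{NOS}.) So the changes that can be made on a set $J$ by using parts of a stable set $X$ form a vector space. This space contains every graph on $J$ unless some quadratic form vanishes on all traces of $X$ on $J$.

We first show that a point set with many points has a contraction in which some subspace of dimension $k$ carries no such form. The counting follows the argument of Geelen and Whittle~\cite{GW} for clique minors in dense matroids. A non-explicit form of this step also follows from their theorem. We then show that contractions can be carried out in the graph by pivots, provided that $X$ is stable. This proves (i). Finally, \Cref{thm:haussler} gives two vertices with almost the same neighborhood, and one of them can be removed cheaply.

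The combination of matroid growth rates with Haussler's theorem is due to Davies, Hatzel, Knauer, McCarty, and Ueckerdt~\cite{DHKMU}, who trace the link with neighborhood complexity to~\cite{McCarty}. In the binary case, their setting is that of bipartite graphs. The point of (i) is that only one side has to be stable.

\subsection{Full subspaces}

A \emph{quadratic form} on a vector space over $\F$ is a homogeneous polynomial of degree two in the coordinates. A nonzero quadratic form takes the value $1$ at some vector with at most two nonzero coordinates. Hence we may identify forms with the functions they define.

\begin{definition}
A subspace $F$ is \emph{full} for a point set $P$ if no nonzero quadratic form on $F$ vanishes on $P\cap F$.
\end{definition}

A full subspace is spanned by the points it contains, since the square of a linear form is a quadratic form.

Let $\Aa$ be a family of subspaces of dimension $j\geq1$. We denote by $\Aa^+$ the family of all subspaces $B$ of dimension $j+1$ that contain two distinct members $F,F'$ of $\Aa$ and a point $e\in P\setminus(F\cup F')$. We call such a point a \emph{witness} for $B$.

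\begin{lemma}\label{lem:plus}
If all members of $\Aa$ are full for $P$, then so are all members of $\Aa^+$.
\end{lemma}

\begin{proof}
Let $B,F,F',e$ be as above, and let $q$ be a quadratic form on $B$ that vanishes on $P\cap B$. Choose coordinates on $B$ such that $F$ and $F'$ have equations $t_1=0$ and $t_2=0$. As $F$ and $F'$ are full, $q$ restricts to zero on both. So $q$ is a scalar multiple of $t_1t_2$. Since $t_1t_2$ has value $1$ at $e$, we get $q=0$.
\qed
\end{proof}

\begin{lemma}\label{lem:dense}
Let $k\geq2$. If $|P|>c_k\rank(P)$, then some contraction of $P$ has a full subspace of dimension $k$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$, put $a_j=2^{(k+1)(k+2)-(j+1)(j+2)}$. Then $4a_1\leq c_k$, $a_j\geq1$, and $a_j=2^{2j+4}a_{j+1}$. We prove the following statement by induction on $j\in\{1,\dots,k-1\}$:
\begin{quote}
$(S_j)$ Some contraction $Q$ of $P$ has a family $\Aa$ of full subspaces of dimension $j$ with $|\Aa^+|>a_j|\Aa|$.
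\end{quote}
In $(S_{k-1})$ the family $\Aa^+$ is nonempty, so the lemma will follow from \Cref{lem:plus}.

For $j=1$, choose a contraction $Q$ of least rank with $|Q|>4a_1\rank(Q)$. By minimality, $|Q|-|Q/e|>4a_1$ for every $e\in Q$. Let $\Aa$ consist of the subspaces spanned by one point of $Q$. These are full, and $\Aa^+$ consists of the two-dimensional subspaces whose three nonzero vectors lie in $Q$. The number of members of $\Aa^+$ containing $e$ is $|Q|-|Q/e|-1>3a_1$. Summing over $e$ gives $3|\Aa^+|>3a_1|\Aa|$.

Now assume $(S_j)$ with $j\leq k-2$. Choose $Q$ and $\Aa$ satisfying it with $\rank(Q)$ minimum, and let $\Bb=\Aa^+$. For $e\in Q$, put
\[
\Aa/e=\{\pi_e(F)\mid F\in\Aa,\ e\notin F\},\qquad \Bb/e=\{\pi_e(B)\mid B\in\Bb,\ e\notin B\}.
\]
The map $\pi_e$ is injective on every subspace that avoids $e$. Hence the members of $\Aa/e$ are full for $Q/e$, and $\Bb/e\subseteq(\Aa/e)^+$. By minimality, $|\Bb/e|\leq a_j|\Aa/e|$. Therefore
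\begin{equation}\label{eq:loss}
a_j\bigl(|\Aa|-|\Aa/e|\bigr)<|\Bb|-|\Bb/e|\qquad\text{for every }e\in Q.
\end{equation}
We sum this inequality over the nonempty set $Q$.

Consider the left side. If $e$ is a witness for $B\in\Bb$, then two members of $\Aa$ avoiding $e$ are mapped onto $\pi_e(B)$. Distinct subspaces containing $e$ have distinct images. So $|\Aa|-|\Aa/e|$ is at least the number of members of $\Bb$ with witness $e$, and the left side sums to at least $a_j|\Bb|$.

Consider the right side. Each member of $\Bb$ contains fewer than $2^{j+1}$ points, so the members containing $e$ contribute at most $2^{j+1}|\Bb|$ to the sum. The remaining contribution comes from groups of at least two members of $\Bb$ that avoid $e$ and have the same image under $\pi_e$. Such a group consists of hyperplanes of a subspace $D$ of dimension $j+2$ that contains $e$, and so $D\in\Bb^+$. The pair $(D,e)$ determines the group. There are $2^{j+1}$ hyperplanes of $D$ that avoid $e$, and fewer than $2^{j+2}$ choices of $e$ in $D$. Thus these groups contribute at most $2^{2j+3}|\Bb^+|$.

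Altogether, \eqref{eq:loss} gives
\[
a_j|\Bb|<2^{j+1}|\Bb|+2^{2j+3}|\Bb^+|.
\]
As $a_j\geq2^{j+2}$, we obtain $|\Bb^+|>2^{-2j-4}a_j|\Bb|=a_{j+1}|\Bb|$. The members of $\Bb$ are full by \Cref{lem:plus}, so $(S_{j+1})$ holds.
\qed
\end{proof}

\subsection{From full subspaces to vertex-minors}

Let $X$ and $Y$ be disjoint sets of vertices of a graph $G$, and let $p$ map $X\cup Y$ to a vector space over $\F$. We say that $(G,X,Y)$ \emph{represents} $p$ if $X$ is stable, the vectors $p(y)$ for $y\in Y$ form a basis, and
\[
p(x)=\sum_{y\in Y}A(x,y)\,p(y)\qquad\text{for every }x\in X.
\]
Note that nothing is required of the edges inside $Y$. If $X$ is stable, then $(G,X,Y)$ represents the map to $\F^Y$ that sends each $y\in Y$ to its unit vector and each $x\in X$ to its trace on $Y$. We denote by $P(G,X,Y)$ the set of nonzero values of this map. It has rank $|Y|$.

\begin{lemma}\label{lem:exchange}
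Suppose that $(G,X,Y)$ represents $p$, and let $x\in X$ and $y\in Y$ be adjacent. Then $(G\wedge xy,X',Y')$ also represents $p$, where $X'=X\mathbin\triangle\{x,y\}$ and $Y'=Y\mathbin\triangle\{x,y\}$.
\end{lemma}

\begin{proof}
Let $A'$ be the adjacency matrix of $G\wedge xy$. No vertex of $X$ is adjacent to $x$ in $G$. So \eqref{eq:pivot} gives $A'(a,a')=0$ and $A'(a,y)=0$ for distinct $a,a'\in X\setminus\{x\}$, and $X'$ is stable. For $a\in X\setminus\{x\}$ and $b\in Y\setminus\{y\}$, it also gives
\[
A'(y,x)=1,\qquad A'(y,b)=A(x,b),\qquad A'(a,x)=A(a,y),\qquad A'(a,b)=A(a,b)+A(a,y)A(x,b).
\]
On the other hand, with sums over $b\in Y\setminus\{y\}$, we have
\[
p(y)=p(x)+\sum_bA(x,b)\,p(b),\qquad
p(a)=A(a,y)\,p(x)+\sum_b\bigl(A(a,b)+A(a,y)A(x,b)\bigr)\,p(b).
\]
Hence $p(Y')$ is a basis, and the coordinates in this basis are the entries of $A'$.
\qed
\end{proof}

\begin{lemma}\label{lem:universal}
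Let $X$ be a stable set of $G$, and let $Y$ be disjoint from $X$. If a contraction of $P(G,X,Y)$ has a full subspace of dimension $k$, then every graph with $k$ vertices is isomorphic to a vertex-minor of $G$.
\end{lemma}

\begin{proof}
Let $p$ be the map defining $P(G,X,Y)$, let $C$ be the contracted subspace, and let $F$ be the full subspace of the quotient. Choose $I,J\subseteq X\cup Y$ such that the vectors indexed by $I$ form a basis of $C$, and those indexed by $J$ project to a basis of $F$. The vectors indexed by $I\cup J$ are independent. Hence every $x\in(I\cup J)\cap X$ has a neighbor $y\in Y\setminus(I\cup J)$. Applying \Cref{lem:exchange} repeatedly to such pairs, we may assume that $I\cup J\subseteq Y$. This replaces $G$ by a locally equivalent graph and does not change $p$.

Identify $F$ with $\F^J$. The vectors indexed by $I$ project to zero, those indexed by $J$ project to unit vectors, and those indexed by the rest of $Y$ project outside $F$. If $p(x)$ projects into $F$ for some $x\in X$, then it projects to the trace of $x$ on $J$. As $F$ is full, no nonzero quadratic form on $\F^J$ vanishes on all unit vectors and on all traces of vertices of $X$.

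View the graphs on $J$ as a vector space over $\F$, with symmetric difference of edge sets as addition. For $x\in X$, let $K_x$ be the graph on $J$ whose edges are all pairs in $N(x)\cap J$. The graphs $K_x$ span this space. Otherwise there would be coefficients $\lambda_{ij}$, indexed by the pairs in $J$ and not all zero, whose sum over the edges of each $K_x$ is zero. The form $\sum\lambda_{ij}t_it_j$ would then vanish on all traces and all unit vectors.

Let $H$ be any graph on $J$, and choose $Z\subseteq X$ with $G[J]+H=\sum_{x\in Z}K_x$. Since $X$ is stable, a local complementation at a vertex of $X$ does not change the neighborhood of any vertex of $X$. Thus, after locally complementing at each vertex of $Z$, the subgraph induced by $J$ is $H$.
\qed
\end{proof}

\subsection{The main proof}

\begin{proof}[of \Cref{thm:main}]
We start with (i). Since $X$ is stable, we may replace $Y$ by $Y\setminus X$. As $G$ is $H$-free, \Cref{lem:dense,lem:universal} give $|P(G,X,Y)|\leq c_k|Y|$. Every nonempty trace of a vertex of $X$ is a point of $P(G,X,Y)$, which proves (i).

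Put $h_k=h(c_k+1)$, with $h$ as in \Cref{thm:haussler}. We claim that every stable set $X$ with $|X|\geq2$ contains distinct vertices $u,v$ such that
\begin{equation}\label{eq:twins}
|N(u)\mathbin\triangle N(v)|\leq h_k\,|G|/|X|.
\end{equation}
This is clear if two vertices of $X$ have the same neighborhood. Otherwise, by (i), \Cref{thm:haussler} applies to the family of the $|X|$ neighborhoods.

For (ii), fix $t\geq1$. We show by induction on $|G|$ that every $H$-free graph $G$ with $\chi(G)\leq t$ has $\CZ(G)\leq(h_kt+2)|G|$. It suffices to find a vertex $u$ with
\[
\CZ(G)\leq\CZ(G-u)+h_kt+2.
\]
If $|G|\leq t$, any vertex will do, by \eqref{eq:delete}. Otherwise $G$ has a stable set of size at least $|G|/t>1$. By \eqref{eq:twins}, there are nonadjacent vertices $u,v$ with $|N(u)\mathbin\triangle N(v)|\leq h_kt$. The operation of \Cref{lem:add} costs at most $2$, replaces $N(u)$ by $N(u)\mathbin\triangle N(v)$, and leaves $G-u$ unchanged. We conclude by \eqref{eq:delete}.
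\qed
\end{proof}

The proof of (ii) gives a polynomial-time algorithm that needs neither $H$ nor a coloring. At each step, it treats a nonadjacent pair that minimizes $|N(u)\mathbin\triangle N(v)|$, or any vertex if the graph is complete.

\section{Graphs with arbitrary cliques}\label{sec:general}

Inequality \eqref{eq:twins} holds in every graph locally equivalent to $G$. We can therefore use local complementations to create a large stable set first. Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP} proved a logarithmic lower bound on $\nu(G)$ for arbitrary graphs. We combine their exchange argument with a quadratic bound on the number of traces \emph{on} a stable set.

\begin{lemma}\label{lem:dual}
For every $k\geq2$ there is a number $g_k\geq1$ with the following property. If $|H|=k$, the graph $G$ is $H$-free, and $X$ is a stable set of $G$, then the vertices of $G$ have at most $g_k|X|^2$ distinct nonempty traces on $X$.
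\end{lemma}

\begin{proof}
Let $Y=V(G)\setminus X$, and let $M$ be the binary matroid on $V(G)$ given by the vectors that define $P(G,X,Y)$. A minor of $M$ isomorphic to the projective geometry ${\rm PG}(k-1,2)$ would give a contraction of $P(G,X,Y)$ containing all nonzero vectors of a subspace of dimension $k$. This subspace would be full. By \Cref{lem:universal}, $M$ has no such minor. Hence $M^*$ has no minor isomorphic to the dual of ${\rm PG}(k-1,2)$.

The matroid $M$ is represented by the matrix $[\,I_Y\mid A[Y,X]\,]$, so $M^*$ is represented by $[\,A[X,Y]\mid I_X\,]$. Thus $M^*$ has rank $|X|$, and vertices of $Y$ with distinct nonempty traces on $X$ give distinct elements of its simplification. We conclude by \Cref{thm:growth}.
\qed
\end{proof}

\begin{theorem}\label{thm:general}
For every graph $H$ there is a number $C$ such that every $H$-free graph $G$ with $n\geq1$ vertices satisfies
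\[
\nu(G)\geq\sqrt n/C,\qquad\dloc(G)\leq C\sqrt n,\qquad\CZ(G)\leq Cn^{3/2}.
\]
\end{theorem}

\begin{proof}
Let $k=|H|$ and $\nu=\nu(G)$. The three parameters are invariant under local equivalence, so we may assume that $G$ has a stable set $X$ of size $\nu$. By maximality, every vertex outside $X$ has a nonempty trace on $X$.

We claim that no four vertices outside $X$ have the same trace on $X$. Suppose that $y_0,y_1,y_2,y_3$ do, and let $x$ belong to this trace. By \eqref{eq:pivot}, the set $X\setminus\{x\}$ is stable in $G\wedge xy_0$. Moreover, for $a\in X\setminus\{x\}$ and $i\geq1$, the adjacency of $a$ and $y_i$ in this graph is $A(a,y_i)+A(a,y_0)=0$. If $y_1,y_2,y_3$ now form a triangle, we locally complement at $y_1$, which does not affect the pairs meeting $X\setminus\{x\}$. In either case, two of these three vertices are nonadjacent. Together with $X\setminus\{x\}$ they form a stable set of size $\nu+1$, a contradiction.

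By the claim and \Cref{lem:dual}, we have $n\leq\nu+3g_k\nu^2\leq4g_k\nu^2$. This gives the first bound.

Next we show that $\dloc(G)\leq1+h_kn/\nu$. This is trivial if $\nu=1$. Otherwise take $u,v\in X$ as in \eqref{eq:twins}. If they have no common neighbor, then $\deg(v)\leq|N(u)\mathbin\triangle N(v)|$. If they have a common neighbor $w$, then by \eqref{eq:pivot} the neighborhood of $v$ in $G\wedge uw$ is $(N(u)\mathbin\triangle N(v))\cup\{u\}$. Hence $\dloc(G)\leq1+2h_k\sqrt{g_kn}$, which gives the second bound.

Finally, choose a graph $G'$ locally equivalent to $G$ with a vertex $v$ of degree $\dloc(G)$. By \eqref{eq:delete}, we have $\CZ(G)\leq\CZ(G'-v)+C\sqrt n$. As $G'-v$ is $H$-free, the third bound follows by induction on $n$.
\qed
\end{proof}

\section{Circle graphs}

A \emph{circle graph} is the intersection graph of a family of chords of a circle. Equivalently, its vertices are intervals with pairwise distinct endpoints, and two of them are adjacent if they intersect and neither contains the other.

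\begin{theorem}\label{thm:circle}
Circle graphs with $n$ vertices have CZ-distance $O(n\log n/\log\log n)$.
\end{theorem}

The earlier bounds~\cite{DJ,KMY} use a binary recursion with linear cost per level. We use a larger branching factor and keep the cost per level linear. To do so, we cut the data into short blocks and group equal blocks, in the spirit of the method of the Four Russians~\cite{ADKF} and of its use for linear circuits in~\cite{PMH}. The additional ingredient is that two copies of a permutation graph can be built for the price of one, up to a linear term.

We identify a graph on $V$ with the polynomial $\sum_{uv\in E}x_ux_v$ over $\F$, taken modulo linear combinations of the squares $x_v^2$. Linear substitutions preserve the span of the squares, so they act on graphs. The substitution $\tau$ that replaces $x_v$ by $x_v+x_u$ is an involution, and it performs exactly the operation of \Cref{lem:add}.

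A \emph{program} has one register for each $v\in V$, initially containing $x_v$. A step either adds the content of one register to another register, or emits the product of the contents of two different registers. The \emph{output} is the sum of the emitted products, viewed as a graph.

\begin{lemma}\label{lem:program}
If a program with $s$ steps has output $q$, then $\CZ(G,G+q)\leq4s$ for every graph $G$ on $V$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $q'$ be the output of the program without its first step. If this step emits $x_ux_v$, then $q=q'+x_ux_v$, and one more toggle suffices. If it is an addition, then $q=q'\circ\tau$ for a substitution $\tau$ as above. We go from $G$ to $G\circ\tau$, then to $G\circ\tau+q'$, and then to $(G\circ\tau+q')\circ\tau=G+q$. The cost is at most $2+4(s-1)+2$.
\qed
\end{proof}

By the triangle inequality, it suffices to write a circle graph as a sum of outputs of programs of small total length. The main step is the next lemma.

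\begin{lemma}\label{lem:pass}
Let $b\geq2$ and $|V|=n$, and let $z_0,\dots,z_{b-1}$ be distinct elements of $V$. Let $<$ be a linear order on the set $U$ of the remaining elements, and let $d\colon U\to\{0,\dots,b-1\}$. Then
\[
\sum_{u<v,\ d(u)>d(v)}x_ux_v
\]
is a sum of outputs of programs of total length $O(n+b^{b+2})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Cut $U$ into consecutive blocks of size $b$, the last of which may be shorter. We treat separately the pairs in different blocks and the pairs inside a block.

\emph{Pairs in different blocks.} We process the blocks from left to right. Before each block, register $z_i$ contains $x_{z_i}$ plus the sum of the $x_u$ with $d(u)=i$ over all earlier blocks. For the current block, we do the following.
\begin{enumerate}
\item For $i=b-2,\dots,0$, add register $z_{i+1}$ to register $z_i$. This replaces the contents of these registers by their suffix sums.
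\item For each $v$ in the block with $d(v)\leq b-2$, emit the product of registers $v$ and $z_{d(v)+1}$.
\item Undo the additions of item 1.
\item For each $v$ in the block, add register $v$ to register $z_{d(v)}$.
\end{enumerate}
This takes at most $4b$ steps per block. The output is the required sum over the pairs in different blocks, plus the error term $\sum_{v\in U}\sum_{i>d(v)}x_vx_{z_i}$. The error term is the output of the same program with item 4 omitted. So two programs of length $O(n)$ suffice.

\emph{Pairs inside a block.} A short last block needs at most $b^2$ steps. The \emph{type} of a block of size $b$ is the sequence $w=(w_1,\dots,w_b)$ of the values of $d$ on it. If $y=(y_1,\dots,y_b)$ lists the variables of a block of type $w$, then the block contributes
\[
q_w(y)=\sum_{i<j,\ w_i>w_j}y_iy_j.
\]
Order $\{1,\dots,b\}$ by setting $i\prec j$ if $w_i<w_j$, or if $w_i=w_j$ and $i<j$. For $i\neq j$, the monomial $y_iy_j$ occurs in $q_w$ if and only if exactly one of $i<j$ and $i\prec j$ holds. Therefore
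\begin{equation}\label{eq:polar}
q_w(y+y')+q_w(y)+q_w(y')=\sum_{i<j}y_iy'_j+\sum_{i\prec j}y_iy'_j.
\end{equation}
Suppose that $y$ and $y'$ are held in disjoint sets of registers. Then each of the two sums on the right can be emitted in at most $3b$ steps, with all registers restored afterwards. Indeed, we form the prefix sums of $y$ in the relevant order, emit $b-1$ products, and undo the additions.

Let $y^1,\dots,y^m$ be the variable lists of the blocks of type $w$, and put $\sigma^r=y^1+\dots+y^r$. For $r=2,\dots,m$, the registers of the first block contain $\sigma^{r-1}$. We emit the right side of \eqref{eq:polar} for $y=\sigma^{r-1}$ and $y'=y^r$, and then add $y^r$ to the first block. At the end, we emit $q_w(\sigma^m)$ one monomial at a time. The output is
\[
\sum_{r=2}^m\bigl(q_w(\sigma^r)+q_w(\sigma^{r-1})+q_w(y^r)\bigr)+q_w(\sigma^m)=\sum_{r=1}^mq_w(y^r),
\]
and the length is at most $7bm+b^2$. There are at most $b^b$ types and at most $n/b$ blocks of size $b$. So the total length is at most $7n+b^{b+2}$.
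\qed
\end{proof}

\begin{proof}[of \Cref{thm:circle}]
Let $G$ be a circle graph with $n$ vertices, where $n$ is large, and put $b=\lfloor\log n/(2\log\log n)\rfloor$. Then $b^b\leq\sqrt n$, so $b^{b+2}=O(n)$. Choose $b$ vertices $z_0,\dots,z_{b-1}$, and let $U$ be the set of the other vertices. The edges incident with the $z_i$ are emitted in at most $bn$ steps.

In an interval representation we have $G[U]=q_1+q_2$, where the edges of $q_1$ are the intersecting pairs and those of $q_2$ are the nested pairs.

To obtain $q_1$, scan the endpoints from left to right. At the left endpoint of $v$, emit the product of registers $v$ and $z_0$, and then add register $v$ to register $z_0$. At its right endpoint, add register $v$ to register $z_0$ again. The output is $q_1+\sum_{v\in U}x_vx_{z_0}$, and a second program emits the last sum. This takes $O(n)$ steps in total.

For two linear orders on $U$, let $\Inv(<,<')$ be the graph of the pairs that they order differently. For any three orders, we have
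\[
\Inv(<,<'')=\Inv(<,<')+\Inv(<',<'').
\]
Moreover, $q_2=\Inv(<_L,<_R)$, where $<_L$ and $<_R$ order the intervals by their left and right endpoints.

Number the elements of $U$ from $0$ in the order $<_R$, and write these numbers in base $b$ with $\ell=\lceil\log n/\log b\rceil$ digits. Let $d_i(u)$ be the $i$th least significant digit of the number of $u$. Let $<_0$ be $<_L$. Obtain $<_i$ by sorting according to $d_i$, with ties broken by $<_{i-1}$. This is radix sort, so $<_\ell$ is $<_R$. Hence
\[
q_2=\sum_{i=1}^{\ell}\Inv(<_{i-1},<_i)=\sum_{i=1}^{\ell}\ \sum_{u<_{i-1}v,\ d_i(u)>d_i(v)}x_ux_v.
\]
By \Cref{lem:pass}, each inner sum needs $O(n)$ steps. Thus $G$ is a sum of outputs of programs of total length $O((b+\ell)n)$. Both $b$ and $\ell$ are $O(\log n/\log\log n)$, and we conclude by \Cref{lem:program}.
\qed
\end{proof}

\section{Discussion}

Davies and Jena also asked whether every class with a forbidden vertex-minor has linear CZ-distance, with no assumption on cliques. We do not answer this question. \Cref{thm:general} gives $O(n^{3/2})$ in general, and \Cref{thm:circle} rules out the lower bound they expected, but no superlinear lower bound is known to us.

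Some hypothesis beyond the excluded vertex-minor is needed for linear neighborhood complexity. Indeed, permutation graphs are circle graphs, and they can have quadratically many traces on a set. For circle graphs and their bounded perturbations, Hlin\v en\'y and Pokr\'yvka~\cite{HP} showed that permutation graphs are the only obstruction to bounded twin-width. This suggests the following statement. \Cref{cor:DJ} proves it when the excluded permutation graph is complete.

\begin{conjecture}
For every graph $H$ and every permutation graph $F$, the $H$-free graphs with no induced subgraph isomorphic to $F$ have linear neighborhood complexity.
\end{conjecture}

\end{document}
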